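# Crossed products by $C_0(X)$-actions of arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echterhoff and Williams described the crossed product by a locally inner action of $G$ in terms of a principal bundle, the Mackey obstruction, and a representation group of $G$. We prove such a description for every second countable locally compact group, every separable $C^*$-algebra, and every action by locally inner automorphisms. The structure group can be taken to be $\widehat G_{\rm ab}$ exactly when $H^2(G,\mathbb T)$ is Hausdorff. The universal bundle can be taken to be a group $C^*$-algebra whenever $G$ is compactly generated. We also answer their question on primitive ideal spaces: for spectrum fixing actions of $\mathbb Z^n$ on continuous-trace algebras, this space is always the expected quotient of a principal bundle if and only if $n\le3$.

## 1. Introduction

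Spectrum fixing actions are the first case to be understood in Rosenberg's program for crossed products with a single orbit type [Ro, §3]. The basic structure theorem for them is due to Echterhoff and Williams [EW1, Theorem 6.6]. It has four hypotheses:

- $G$ is *smooth*, that is, it has a representation group $H$.
- $G_{\rm ab}=G/\overline{[G,G]}$ is compactly generated.
- $A\in\mathcal{CR}(X)$, that is, the complete regularization $X$ of $\operatorname{Prim}A$ is second countable and locally compact.
- $\alpha$ is inner on the ideals belonging to an open cover of $X$.

The conclusion is that
$$A\rtimes_\alpha G\cong Z*\bigl(A\otimes_f C^*(H)\bigr),\tag{1.1}$$
where $Z$ is a principal $\widehat G_{\rm ab}$-bundle over $X$ and $f:X\to H^2(G,\mathbb T)$ is the inverse of the Mackey obstruction.

Echterhoff and Nest [EN] went on to describe the crossed products of all spectrum fixing actions on continuous-trace algebras, provided that $G$ has a *splitting group*. This is a locally compact central extension whose transgression map is onto. Central twisted transformation group algebras of smooth groups are treated in [EW3]. Some restriction on $G$ is unavoidable as long as a locally compact $H$ is required, since even an abelian group need not have a splitting group (Example 2.4).

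Here we remove all hypotheses on $G$ and $A$ except separability, and we weaken the hypothesis on $\alpha$. For $U$ open in $\operatorname{Prim}A$, let $A_U$ be the corresponding ideal. An automorphism is *locally inner* if it restricts to an inner automorphism of $A_U$ for all $U$ in some open cover of $\operatorname{Prim}A$. We ask only that each $\alpha_s$ be locally inner, with a cover that may depend on $s$. This includes the actions in (1.1). By [PhR1], it also includes all spectrum fixing actions on continuous-trace algebras.

In place of $H$ we use a *splitting family*: a Polish group $V$ of cocycles, mapping onto $H^2(G,\mathbb T)$ (Definition 2.1). It carries a bundle $\mathcal B$ of twisted group algebras, on which a *structure group* $K\supseteq\widehat G_{\rm ab}$ acts.

**Theorem** (Theorems 4.3, 2.3 and 2.7). *Let $G$ be a second countable locally compact group acting by locally inner automorphisms on a separable $C^*$-algebra $A$. Then $G$ has a splitting family. For any such family there are a proper $K$-bundle $Z\to\operatorname{Prim}A$, an equivariant map $f:Z\to V$, and an $A$-bilinear, $\widehat G_{\rm ab}$-equivariant isomorphism*
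$$A\rtimes_\alpha G\cong Z*(A\otimes_f\mathcal B).$$

*(a) One can choose $K=\widehat G_{\rm ab}$ if and only if $H^2(G,\mathbb T)$ is Hausdorff. Then $V=H^2(G,\mathbb T)$ and $f$ is the inverse of the Mackey obstruction, exactly as in (1.1).*

*(b) If $G$ is compactly generated, then it has a splitting group $H$. One can then choose $K=\widehat H_{\rm ab}$ and let $\mathcal B$ be the bundle whose section algebra is $C^*(H)$.*

Along the way we show that $G$ is smooth if and only if $H^2(G,\mathbb T)$ is locally compact Hausdorff. For almost connected groups, this criterion and the existence of splitting groups go back to Moore [M2]. The idea of describing crossed products over a parameter group larger than $H^2(G,\mathbb T)$ comes from [EN]. Our bundle $Z$ is modelled on the bundles of trivializing cochains in [RW] and [EW3].

The paper [EW1] also poses an open question, prompted by work of Baggett and Packer [BP]. For a spectrum fixing action of a compactly generated abelian group on a continuous-trace algebra, is $\operatorname{Prim}(A\rtimes_\alpha G)$ the quotient of a principal $\widehat G$-bundle by the annihilators of the symmetry groups? It is shown there that this holds for $\mathbb R^n$ and $\mathbb Z^2$. We prove that the answer is no in general.

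**Theorem** (Theorem 5.1). *For $G=\mathbb Z^n$, the answer is positive if and only if $n\le3$.*

Section 2 contains the group theory. The bundle operations are set up in Section 3, and the main theorem is proved in Section 4. Section 5 treats $\mathbb Z^n$.

## 2. Splitting families and splitting groups

**Standing Assumptions.** Locally compact groups are second countable, and the $C^*$-algebras on which they act are separable. We use three standard facts about Polish groups [Ke]. Borel homomorphisms are continuous. Continuous surjective homomorphisms are open and have Borel sections. Nonmeager analytic subgroups are open.

### 2.1. Splitting families

Let $C^n(G)$ be the Polish group of Borel maps $G^n\to\mathbb T$ modulo null sets, with the topology of local convergence in measure. Let $Z^2(G)$ be the closed subgroup of cocycles, which we do not require to be normalized. Put $\partial b(s,t)=b(s)b(t)\overline{b(st)}$.

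By [M3, Theorem 5], these groups compute Borel cohomology. Thus each element of $Z^2(G)$ is represented by an everywhere defined cocycle, $\ker\partial=\widehat G_{\rm ab}$, and $H^2(G,\mathbb T)=Z^2(G)/\partial C^1(G)$. The last group has the quotient topology.

**Definition 2.1.** A *splitting family* for $G$ is a Polish abelian group $V$ with a continuous homomorphism $\sigma:V\to Z^2(G)$ whose image meets every cohomology class. Its *structure group* is the Polish group
$$K=\{(v,b)\in V\times C^1(G):\sigma(v)=\partial b\}.$$
We write $\delta(v,b)=v$, so that $\ker\delta=\widehat G_{\rm ab}$.

For example, $Z^2(G)$ is itself a splitting family. The aim of this section is to find smaller ones. For any splitting family, the homomorphism
$$m:V\times C^1(G)\to Z^2(G),\qquad m(v,b)=\sigma(v)\,\partial b\tag{2.1}$$
is continuous and onto, hence open. Since $m^{-1}(\partial C^1(G))=\delta(K)\times C^1(G)$, we obtain an isomorphism of topological groups
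$$H^2(G,\mathbb T)\cong V/\delta(K).\tag{2.2}$$

**Example 2.2.** Let $1\to C\to H\to G\to1$ be a locally compact central extension with Borel section $c$. Put $V=\widehat C$ and $\sigma(\chi)(s,t)=\chi\bigl(c(s)c(t)c(st)^{-1}\bigr)$. Define $K$ by the formula above. Then $\psi\mapsto(\psi|_C,\psi\circ c)$ is a continuous bijection $\widehat H_{\rm ab}\to K$, so $K\cong\widehat H_{\rm ab}$ is locally compact.

The extension $H$ is a *splitting group* if $(V,\sigma)$ is a splitting family. It is a *representation group* if, in addition, $V\to H^2(G,\mathbb T)$ is an isomorphism.

### 2.2. Compactly generated groups

**Theorem 2.3.** *Every compactly generated locally compact group has a splitting group.*

*Proof.* Call a continuous open homomorphism $p:E\to G$ of locally compact groups *splitting* if it lifts continuously to every central extension $1\to\mathbb T\to\widetilde G\to G\to1$. A central extension of $G$ is a splitting group exactly when its quotient map is splitting.

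Every lift sends $R=\ker p$ into $\mathbb T$, so it kills $\overline{[E,R]}$. We may therefore always make the kernel central by dividing by $\overline{[E,R]}$. It suffices to find a surjective splitting homomorphism.

We first find one with open image. By the local product theorem [Gl], there is a continuous open homomorphism $M\times L\to G$ with $M$ compact and $L$ a connected, simply connected Lie group. Both factors have representation groups $\widetilde M$ and $\widetilde L$ ([M2]; see [EW2, §4]).

Given $\widetilde G$, choose lifts of $\widetilde M\to G$ and $\widetilde L\to G$. The commutators of these two lifts define a continuous bicharacter on $M\times L$. It is trivial, because $L$ is connected and the character group of $M$ is discrete. So the two lifts commute, and $\widetilde M\times\widetilde L\to G$ is splitting.

Now let $p:E\to G$ be splitting, with central kernel $C$ and open image $U$. Since $G$ is compactly generated, it is generated by $U$ and finitely many elements $g_1,\dots,g_r$. Put
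$$E_i=\{(x,y)\in E\times E:p(y)=g_ip(x)g_i^{-1}\},$$
and let $\langle x,y\rangle_i$ be the class of $(x,y)$ in $N_i=(E_i)_{\rm ab}$. Let $E'$ be the quotient of $E\times N_1\times\dots\times N_r$ by the closed central subgroup generated by the elements
$$c'c^{-1}\langle c,c'\rangle_i\qquad(c,c'\in C,\ 1\le i\le r).\tag{2.3}$$
Then $p$ induces an open homomorphism $p':E'\to G$ with image $U$ and central kernel $C'$.

Consider the two homomorphisms $E_i\times C'\to E'$ given by
$$(x,y,d)\mapsto xd\qquad\text{and}\qquad(x,y,d)\mapsto y\,\langle x,y\rangle_i\,d .$$
Their images are the open subgroups $p'^{-1}(U\cap g_i^{-1}Ug_i)$ and $p'^{-1}(U\cap g_iUg_i^{-1})$. By (2.3), both have kernel $\{(c,c',c^{-1}):c,c'\in C\}$. Hence
$$\theta_i(xd)=y\,\langle x,y\rangle_i\,d$$
defines a topological isomorphism between these open subgroups. It covers conjugation by $g_i$.

Let $F$ be the HNN extension of $E'$ with stable letters $t_1,\dots,t_r$ implementing $\theta_1,\dots,\theta_r$. An HNN extension along isomorphisms of open subgroups has a group topology in which the base group is open [CH, §8.B]. So $F$ is locally compact and second countable. Sending $t_i$ to $g_i$ extends $p'$ to a continuous open surjection $F\to G$.

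To see that this map is splitting, fix $\widetilde G$, a lift $\phi:E\to\widetilde G$ of $p$, and lifts $\tilde g_i$ of the $g_i$. Then
$$\psi_i(x,y)=\phi(y)^{-1}\tilde g_i\,\phi(x)\,\tilde g_i^{-1}\in\mathbb T$$
is a continuous character of $E_i$, hence of $N_i$. As $\psi_i(c,c')=\phi(c')^{-1}\phi(c)$, the homomorphism $\phi\cdot\psi_1\cdots\psi_r$ kills the elements (2.3). It therefore defines a lift $\phi':E'\to\widetilde G$. Finally,
$$\phi'(\theta_i(xd))=\phi(y)\psi_i(x,y)\phi'(d)=\tilde g_i\,\phi'(xd)\,\tilde g_i^{-1}.$$
So $\phi'$ extends to $F$ by $t_i\mapsto\tilde g_i$. ∎

**Example 2.4.** The group $G=\mathbb R\times\bigoplus_{\mathbb N}\mathbb Z$ has no splitting group. Indeed, in a central extension by $C$, commutators with a lift of the $n$th generator define a continuous homomorphism $h_n:\mathbb R\to C$. This gives a continuous map
$$\widehat C\to\widehat{\mathbb R}^{\mathbb N},\qquad\chi\mapsto(\chi\circ h_n)_n .$$
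For a splitting group this map would be onto, since $\exp\bigl(ir\sum_n\theta_nk'_n\bigr)$ is a cocycle in the variables $(r,k),(r',k')$ for every real sequence $(\theta_n)$. But $\widehat C$ is $\sigma$-compact and $\mathbb R^{\mathbb N}$ is not.

On the other hand, $H^2(G,\mathbb T)$ is Hausdorff for every abelian group [M4, Theorem 7]. So Theorem 2.7 below applies to this $G$.

### 2.3. Groups with Hausdorff $H^2$

A Polish abelian group is *pro-Lie* if it is isomorphic to a closed subgroup of a countable product of locally compact abelian groups. We need two results about these groups.

- They are closed under closed subgroups, quotients and extensions. Each has a resolution $1\to P_1\to P_0\to W\to1$ in which $P_0$ and $P_1$ are projective among pro-Lie groups [CCL].
- They are nuclear groups. Hence continuous characters extend from closed subgroups, and each continuous positive definite function is the Fourier transform of a finite Radon measure on the dual group [Ba, §§7, 8, 12].

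**Proposition 2.5.** *Every locally compact group has a splitting family with $V$ pro-Lie.*

*Proof.* Write $G$ as an increasing union of compactly generated open subgroups $G_n$. Let $H_n$ be a splitting group for $G_n$, with associated family $(V_n,\sigma_n)$. The group
$$M_n=\{(v,v',k)\in V_n\times V_{n+1}\times C^1(G_n):\sigma_n(v)=\sigma_{n+1}(v')|_{G_n}\,\partial k\}$$
is locally compact, by Example 2.2 applied to the fibre product $H_n\times_GH_{n+1}$. Let $V$ be the closed subgroup of $\prod M_n$ consisting of the sequences of the form $(v_n,v_{n+1},k_n)_n$.

For $v\in V$, extend each $k_n$ by $1$ off $G_n$, and put $b_n=(k_1\cdots k_{n-1})|_{G_n}$. The cocycles $\sigma_n(v_n)\partial b_n$ are compatible under restriction. They define $\sigma(v)\in Z^2(G)$, and $\sigma$ is a continuous homomorphism.

Given $\omega\in Z^2(G)$, write $\omega|_{G_n}=\sigma_n(v_n)\partial a_n$ and put $k_n=a_{n+1}|_{G_n}\bar a_n$. This defines an element $v\in V$. The functions $a_n\bar b_n$ are the restrictions of a single $a\in C^1(G)$, and $\omega=\sigma(v)\partial a$. ∎

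**Lemma 2.6.** *Let $P$ be a closed subgroup of a pro-Lie group $P'$, and let $\psi:P\to C^n(G)$ be a continuous homomorphism. There are continuous characters $\chi_s$ of $P'$, for $s\in G^n$, such that $s\mapsto\chi_s(p)$ is Borel for $p\in P'$ and represents $\psi(p)$ for $p\in P$. In particular, $\psi$ extends to a continuous homomorphism on $P'$.*

*Proof.* Choose a countable dense subgroup $D'\subseteq P'$ such that $D=D'\cap P$ is dense in $P$, and regard both as discrete groups. The continuous characters of $P$ form a $\sigma$-compact subset $\widehat P\subseteq\widehat D$, since $\widehat P$ is the union of the polars of a countable neighborhood base. Likewise $\widehat{P'}\subseteq\widehat{D'}$ is $\sigma$-compact.

After discarding a null set, representatives of the $\psi(d)$ give a Borel map $s\mapsto\eta_s\in\widehat D$. Fix a probability measure $\mu$ on $G^n$ equivalent to Haar measure. The function $p\mapsto\int\psi(p)\,d\mu$ is continuous and positive definite, so it is the Fourier transform of a measure on $\widehat P$. By uniqueness of Fourier transforms on $\widehat D$, this measure is the distribution of $\eta_s$. Thus $\eta_s\in\widehat P$ almost everywhere.

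Restriction $\widehat{P'}\to\widehat P$ is a continuous surjection of $\sigma$-compact metrizable spaces, so it has a Borel section. Use it to extend $\eta_s$ to $\chi_s$. By dominated convergence, $p\mapsto(s\mapsto\chi_s(p))$ is continuous. It agrees with $\psi$ on $D$, hence on $P$. ∎

**Theorem 2.7.** *The following are equivalent for a locally compact group $G$.*

*(a) $H^2(G,\mathbb T)$ is Hausdorff.*

*(b) The quotient map $Z^2(G)\to H^2(G,\mathbb T)$ has a continuous homomorphic section.*

*(c) Some splitting family has structure group $K=\widehat G_{\rm ab}$, that is, $\delta$ is trivial.*

*Moreover, $G$ is smooth if and only if $H^2(G,\mathbb T)$ is locally compact and Hausdorff.*

*Proof.* Write $W=H^2(G,\mathbb T)$. By (2.2), (c) implies (a). A section as in (b) embeds $W$ in $Z^2(G)$, so $W$ is Hausdorff, and hence Polish. The section is then a splitting family as in (c).

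Assume (a), and take $(V,\sigma)$ as in Proposition 2.5. By (2.2), $\delta(K)$ is closed and $W=V/\delta(K)$ is pro-Lie. So is $K$, being an extension of $\delta(K)$ by $\widehat G_{\rm ab}$.

Choose a projective resolution $1\to P_1\to P_0\to W\to1$, and lift $P_0\to W$ to $\rho:P_0\to V$. Then $\rho(P_1)\subseteq\delta(K)$, so $\rho|_{P_1}$ lifts to $K$. In other words, there is a continuous homomorphism $\psi:P_1\to C^1(G)$ with $\sigma\circ\rho=\partial\circ\psi$ on $P_1$. Extend $\psi$ to $P_0$ by Lemma 2.6. The homomorphism
$$p\mapsto\sigma(\rho(p))\,\overline{\partial\psi(p)}$$
is trivial on $P_1$, and it descends to the section required in (b).

If $G$ is smooth, then $W$ is locally compact Hausdorff by definition. Conversely, suppose $W$ is locally compact Hausdorff. Lemma 2.6, applied to the section in (b), gives a Borel map $G\times G\to\widehat W$ satisfying the cocycle identity almost everywhere. By [M3, Theorem 5], it agrees almost everywhere with a Borel cocycle. The corresponding central extension of $G$ by $\widehat W$ has the identity as its transgression map. ∎

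## 3. Bundle operations over $\operatorname{Prim}A$

Fix a splitting family $(V,\sigma)$. For $v\in V$, let $\mathcal B_v=C^*(G,\sigma(v))$ be the full twisted group algebra, with canonical unitaries $u_s$. The map
$$\lambda_v:L^1(G)\to\mathcal B_v,\qquad\lambda_v(\xi)=\int\xi(s)u_s\,ds,$$
is contractive and has dense range. Each $k=(v',b)\in K$ gives isomorphisms
$$\beta_k:\mathcal B_v\to\mathcal B_{v'v},\qquad\beta_k(\lambda_v(\xi))=\lambda_{v'v}(\bar b\,\xi).$$
On $\widehat G_{\rm ab}\subseteq K$ this is the dual action.

**Lemma 3.1.** *For $\xi,\eta\in L^1(G)$, the $\omega$-twisted product $\xi*\eta$ and adjoint $\xi^*$ depend continuously on $\omega\in Z^2(G)$ in the $L^1$-norm. The function $v\mapsto\|\lambda_v(\xi)\|$ is upper semicontinuous.*

*Proof.* The operations are
$$\xi*\eta(t)=\int\xi(s)\eta(s^{-1}t)\omega(s,s^{-1}t)\,ds,\qquad
\xi^*(s)=\Delta(s)^{-1}\,\overline{\xi(s^{-1})\,\omega(s^{-1},t)\,\omega(s,s^{-1}t)}.$$
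The last expression is independent of $t$, so we may average it over $t$. The first assertion now follows from dominated convergence.

If $v_i\to v$, it follows that the limit of $\|\lambda_{v_i}(\cdot)\|$ along any free ultrafilter is a $C^*$-seminorm on $L^1(G,\sigma(v))$. It is therefore at most $\|\lambda_v(\cdot)\|$. ∎

Let $f:Z\to V$ be continuous. A section $z\mapsto F(z)\in\mathcal B_{f(z)}$ is *continuous* if, for each $z_0$ and $\varepsilon>0$, there is $\xi\in L^1(G)$ with $\|F(z)-\lambda_{f(z)}(\xi)\|<\varepsilon$ near $z_0$. By Lemma 3.1, continuous sections form a $*$-algebra, and their norms are upper semicontinuous. If $z\mapsto\xi_z\in L^1(G)$ is continuous, then so is $z\mapsto\lambda_{f(z)}(\xi_z)$.

When $V=\widehat C$ comes from a splitting group $H$, the continuous sections over $V$ that vanish at infinity form $C^*(H)$ ([PaR]; [EW1, Lemma 6.3]).

A *proper $K$-bundle* is a free continuous $K$-space $Z$ with a continuous open surjection $q:Z\to T$, such that the fibres of $q$ are the orbits and the map $(k\cdot z,z)\mapsto k$ is continuous. As in [EW1, §3], local sections are not required. We call a continuous map $f:Z\to V$ *equivariant* if $f(k^{-1}\cdot z)=\delta(k)f(z)$.

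**Definition 3.2.** Let $q:Z\to\operatorname{Prim}A$ be a proper $K$-bundle and let $f:Z\to V$ be equivariant. For $U$ open in $\operatorname{Prim}A$, let $\Gamma(U)$ be the set of bounded continuous sections $F$ over $q^{-1}(U)$ such that
$$F(k^{-1}\cdot z)=\beta_k(F(z)).$$
Write $A_P=A/P$, and let $a(P)$ be the image of $a$ in $A_P$. For $a\in A_U$ and $F\in\Gamma(U)$, put
$$(a\otimes F)(z)=a(q(z))\otimes F(z)\in A_{q(z)}\otimes_{\max}\mathcal B_{f(z)}$$
on $q^{-1}(U)$, and $0$ elsewhere. We define $Z*(A\otimes_f\mathcal B)$ to be the closed linear span of all such functions in the supremum norm.

This is a $C^*$-algebra and an $A$-bimodule. The group $\widehat G_{\rm ab}$ acts on it pointwise by $\operatorname{id}\otimes\beta$.

The space $\operatorname{Prim}A$ need not have partitions of unity. In the next proof, positive elements of $A$ take their place.

**Lemma 3.3.** *Let $\mathcal S$ be a set of pairs $(U,F)$ with $F\in\Gamma(U)$. Suppose that, for each $z$, the values $F(z)$ with $(U,F)\in\mathcal S$ and $q(z)\in U$ are dense in $\mathcal B_{f(z)}$. Then the elements $a\otimes F$, for $(U,F)\in\mathcal S$ and $a\in A_U$, span a dense subspace of $Z*(A\otimes_f\mathcal B)$.*

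*Proof.* Let $F\in\Gamma(U)$, let $a\in A_U$, and let $\varepsilon>0$. For $(U',F')\in\mathcal S$, the set on which $\|F-F'\|<\varepsilon$ is open and $K$-invariant. It is therefore the preimage of an open subset of $U\cap U'$. So $U$ is a union of open sets $U_j$, over each of which $F$ is within $\varepsilon$ of a section $F_j$ from $\mathcal S$.

The ideals $A_{U_j}$ span a dense subspace of $A_U$. Choose a positive contraction $e$ in a finite sum of them with $\|a-ea\|<\varepsilon$, and write $e=\sum e_j$ with $0\le e_j\in A_{U_j}$. Then, pointwise,
$$\sum_je_ja\otimes F_j-ea\otimes F=\Bigl(\sum_j(e_j^{1/2}\otimes1)\bigl(1\otimes(F_j-F)\bigr)(e_j^{1/2}\otimes1)\Bigr)(a\otimes1).$$
At a point $z$, only those $j$ with $q(z)\in U_j$ contribute. Since $\sum e_j\le1$, the right side has norm at most $\varepsilon\|a\|$. ∎

## 4. Crossed products by actions with locally inner automorphisms

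**Standing Assumptions.** In this section $\alpha:G\to\operatorname{Aut}A$ is a strongly continuous action, each $\alpha_s$ is locally inner, and $(V,\sigma)$ is a splitting family for $G$.

For each $P\in\operatorname{Prim}A$, represent $A_P$ faithfully and irreducibly. If $P\in U$, then each multiplier $W$ of $A_U$ defines an operator $W(P)$ in this representation.

Suppose that $\alpha_s=\operatorname{Ad}W$ on $A_U$ and that $P\in U$. Then $\alpha_s(a)(P)=W(P)a(P)W(P)^*$ for all $a\in A$, as one sees by multiplying by elements of $A_U$. So $\alpha_s$ fixes $P$, and all ideals of $A$ are invariant.

Up to a scalar, $W(P)$ does not depend on the choice of $(U,W)$. It multiplies the image of each such $A_U$ into itself, and these images span a dense subspace of $A_P$. Hence $W(P)\in M(A_P)$, and the induced action $\alpha^P$ on $A_P$ is inner.

A *chart* is a triple $c=(U,L,W)$ consisting of an open set $U\subseteq\operatorname{Prim}A$, a compactly generated open subgroup $L\subseteq G$, and a Borel map $W:L\to\mathcal UM(A_U)$ with $\alpha_s|_{A_U}=\operatorname{Ad}W_s$ for $s\in L$.

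**Lemma 4.1.** *For every $P$ and every compactly generated open subgroup $L$, there is a chart $(U,L,W)$ with $P\in U$.*

*Proof.* Let $(U_n)$ be a decreasing base of open neighborhoods of $P$. The pairs $(s,W)$ with $\alpha_s|_{A_{U_n}}=\operatorname{Ad}W$ form a closed subgroup $E_n$ of the Polish group $G\times\mathcal UM(A_{U_n})$. Its image $L_n$ in $G$ is an analytic subgroup.

The $L_n$ increase to $G$. By Baire's theorem they are eventually nonmeager, hence open. Some open $L_n$ contains a compact generating set of $L$, and so contains $L$. Take $U=U_n$, and obtain $W$ from a Borel section of $E_n\to L_n$. ∎

Let $Y$ be the set of pairs $y=(P,w)$, where $w:G\to\mathcal UM(A_P)$ is a Borel map implementing $\alpha^P$, taken modulo null sets. Put $q(y)=P$. Patching charts along an increasing sequence of subgroups shows that $q$ is onto. The group $C^1(G)$ acts freely and transitively on each fibre by multiplication.

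Define $\partial y\in Z^2(G)$ by $w_sw_t=\partial y(s,t)\,w_{st}$. Its class is the Mackey obstruction of $\alpha^P$. We set
$$Z=\{(y,v)\in Y\times V:\partial y=\sigma(v)^{-1}\},\qquad f(y,v)=v,\qquad q(y,v)=q(y).$$
An element $k=(v',b)\in K$ acts by $k\cdot(y,v)=(by,v'^{-1}v)$.

A chart $c=(U,L,W)$ gives a coordinate on $Y$ over $U$:
$$\kappa_c(P,w)\in C^1(L),\qquad\kappa_c(P,w)(s)=w_sW_s(P)^*.$$
Give $Y$ the topology generated by the sets $N(c,O)=\kappa_c^{-1}(O)$, with $O$ open in $C^1(L)$. Give $Z$ the relative topology from $Y\times V$.

**Proposition 4.2.** *The map $q:Z\to\operatorname{Prim}A$ is a proper $K$-bundle, and $f$ is equivariant.*

*Proof.* Let $c$ and $c'$ be charts with $L\subseteq L'$. For $s\in L$, the multiplier $W'_sW_s^*$ of $A_{U\cap U'}$ is central. By the Dauns–Hofmann theorem it is a continuous function on $U\cap U'$. As $\operatorname{Prim}A$ is second countable, dominated convergence shows that
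$$h:U\cap U'\to C^1(L),\qquad h(P)(s)=W'_s(P)W_s(P)^*,$$
is continuous. Moreover $\kappa_c=\kappa_{c'}|_L\cdot(h\circ q)$ over $U\cap U'$.

By Lemma 4.1, and because the domain of a chart can be shrunk, it follows that the sets $N(c,O)$ form a base. Each $\kappa_c$ maps every fibre over $U$ onto $C^1(L)$. Hence $q:Y\to\operatorname{Prim}A$ is continuous and open. The formula $\kappa_c(by)=b|_L\,\kappa_c(y)$ shows that the action of $C^1(G)$ and the map $(by,y)\mapsto b$ are continuous.

The same reasoning, applied to the central multipliers $W_sW_tW_{st}^*$, shows that the cocycle $\partial W(P)\in Z^2(L)$ depends continuously on $P\in U$. On $L\times L$ we have
$$\partial y=\partial(\kappa_c(y))\cdot\partial W(q(y)).$$
So $\partial:Y\to Z^2(G)$ is continuous.

Since $\sigma$ meets every cohomology class, $q:Z\to\operatorname{Prim}A$ is onto, and its fibres are the $K$-orbits. All the assertions now follow, except that this map is open.

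Let $(y_0,v_0)\in Z$, and let $N$ be a neighborhood of it in $Y\times V$. Choose open neighborhoods $N'$ of $y_0$ and $O$ of the identity in $V\times C^1(G)$ such that $(by,vv_0)\in N$ for $y\in N'$ and $(v,b)\in O$. The map $m$ of (2.1) is open. So after shrinking $N'$ we may assume that
$$\bigl(\partial y\cdot\sigma(v_0)\bigr)^{-1}\in m(O)\qquad\text{for all }y\in N'.$$
For each $y\in N'$ there is then $(v,b)\in O$ with $(by,vv_0)\in Z$. Thus $q(N\cap Z)$ contains the open set $q(N')$. ∎

**Theorem 4.3.** *There is an $A$-bilinear, $\widehat G_{\rm ab}$-equivariant isomorphism*
$$\Phi:A\rtimes_\alpha G\to Z*(A\otimes_f\mathcal B).$$
*For $d\in L^1(G,A)$ and $z=((P,w),v)$, it is given by*
$$\Phi(d)(z)=\int_Gd(s)(P)\,w_s\otimes u_s\,ds.\tag{4.1}$$

*Proof.* The map $w$ implements $\alpha^P$ and has cocycle $\sigma(v)^{-1}$. By [EW1, Proposition 4.8], with $X$ a point, the right side of (4.1) is the quotient map onto $A_P\rtimes G$ followed by an isomorphism
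$$A_P\rtimes_{\alpha^P}G\cong A_P\otimes_{\max}\mathcal B_v .$$
Hence $\Phi$ is a $*$-homomorphism into the $C^*$-algebra of bounded functions on $Z$ with values in these fibres. It is visibly $A$-bilinear and equivariant.

To see that $\Phi$ is injective, take an irreducible covariant representation, and let $\pi$ be its $A$-part. Every ideal of $A$ is invariant, so $\pi$ is either zero or nondegenerate on each ideal. Hence $\ker\pi$ is prime, and therefore primitive because $A$ is separable. So every irreducible representation of $A\rtimes_\alpha G$ factors through some $A_P\rtimes G$.

It remains to find the range. For a chart $c=(U,L,W)$ and $\xi\in L^1(L)$, define a section over $q^{-1}(U)$ by
$$F_{c,\xi}(y,v)=\lambda_v(\kappa_c(y)\,\xi).$$
It is bounded and continuous. For $k=(v',b)\in K$,
$$F_{c,\xi}\bigl(k^{-1}\cdot(y,v)\bigr)=\lambda_{v'v}(\bar b\,\kappa_c(y)\,\xi)=\beta_k\bigl(F_{c,\xi}(y,v)\bigr).$$
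Thus $F_{c,\xi}\in\Gamma(U)$. By Lemma 4.1, these sections satisfy the hypothesis of Lemma 3.3.

For $a\in A_U$, put $d(s)=\xi(s)\,aW_s^*$. Formula (4.1) gives
$$\Phi(d)=a\otimes F_{c,\xi}.$$
For fixed $c$, these functions $d$ span a dense subspace of $L^1(L,A_U)$, because right multiplication by $W_s^*$ is a surjective isometry of that space. For fixed $L$, the ideals $A_U$ that occur span a dense subspace of $A$. So the functions $d$ span a dense subspace of $L^1(G,A)$. By Lemma 3.3, the range of $\Phi$ is $Z*(A\otimes_f\mathcal B)$. ∎

When the action is locally inner over a Hausdorff space, the right side is an ordinary balanced tensor product.

**Corollary 4.4.** *Suppose that $A\in\mathcal{CR}(X)$, and that each $\alpha_s$ is inner on the ideals of some open cover of $X$. Then $(Z,f)$ is pulled back from a pair $(Z_X,f_X)$ over $X$, and*
$$A\rtimes_\alpha G\cong A\otimes_X\bigl(Z_X*f_X^*\mathcal B\bigr).$$
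*Here $Z_X*f_X^*\mathcal B$ is the $C_0(X)$-algebra of continuous equivariant sections over $Z_X$ whose norms vanish at infinity on $X$, and $\otimes_X$ is the maximal balanced tensor product.*

*Proof.* Let $p:\operatorname{Prim}A\to X$ be the canonical map. The proof of Lemma 4.1, with a neighborhood base in $X$, gives charts over sets $p^{-1}(U)$ for every $L$. These charts define the same topology on $Y$.

Central multipliers of the ideal over $U$ are continuous functions on $U$ [EW2, Lemma 3.1]. So the maps $h$ and $\partial W$ factor through $X$. Identify two points of $Y$ when they lie over the same point of $X$ and have the same coordinates in all these charts. The resulting space $Y_X$, topologized by the same charts, satisfies $Y=p^*Y_X$. The proof of Proposition 4.2 applies to it and yields $Z_X$ and $f_X$.

The sections $F_{c,\xi}$ descend to $Z_X$. Multiplying them by functions in $C_c(U)$ shows that $D=Z_X*f_X^*\mathcal B$ has fibres $\mathcal B_{f_X(z)}$. The natural map $A\otimes_XD\to Z*(A\otimes_f\mathcal B)$ is onto by Lemma 3.3. It is injective because each irreducible representation of $A\otimes_XD$ factors through some $A_P\otimes_{\max}D_{p(P)}$. ∎

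**Remark 4.5.** (a) Under the hypotheses of (1.1), take the family given by $H$. Then $K=\widehat G_{\rm ab}$ and $f_X^*\mathcal B=f^*C^*(H)$. The local implementing maps found in the proof of [EW1, Theorem 6.6] give local sections of $Z_X$, and their transition functions represent the class $\zeta_H(\alpha)$ used there. So Corollary 4.4 becomes (1.1), in the form given in [EW1, Remark 6.7(b)].

(b) Working over $\operatorname{Prim}A$ adds new examples even for $G=\mathbb Z$ and unital $A$. Let $A$ consist of the sequences in $M_2$ that converge to a diagonal matrix. Conjugation by $\operatorname{diag}(1,(-1)^n)$ is locally inner in our sense. It is not inner over any neighborhood of $\infty$ in $X=\mathbb N\cup\{\infty\}$.

(c) Innerness on each primitive quotient is not enough for the theorem. Let $A=C(\mathbb N\cup\{\infty\},M_{2^\infty})$, and let $w_n$ be $\operatorname{diag}(1,-1)$ in the $n$th tensor factor. Let $\mathbb Z$ act by $\operatorname{Ad}w_n$ at $n$ and trivially at $\infty$. With $\tau$ the trace of $M_{2^\infty}$ and $U$ the implementing unitary, the traces $aU^j\mapsto\tau(a(n)w_n^j)$ converge to the average of the two traces $aU^j\mapsto(\pm1)^j\tau(a(\infty))$. So $\operatorname{Prim}(A\rtimes\mathbb Z)$ is not Hausdorff, whereas the conclusion of the theorem would make it a circle bundle over $\mathbb N\cup\{\infty\}$.

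## 5. Some applications to actions of $\mathbb Z^n$

Let $G=\mathbb Z^n$. Identify $H^2(G,\mathbb T)$ with $X=\mathbb T^{n(n-1)/2}$ by means of the cocycles
$$\sigma_x(s,t)=\prod_{i<j}x_{ij}^{s_it_j}.$$
The corresponding representation group $H$ is the free two-step nilpotent group on $n$ generators. The algebra $D=C^*(H)$ is generated by $C(X)$ and unitaries $u_s$ with $u_su_t=\sigma(s,t)u_{s+t}$.

Write $x_{ij}=e^{2\pi i\theta_{ij}}$ with $\theta$ a real skew matrix. The *symmetry group* of $x$ is
$$\Sigma_x=\{s\in\mathbb Z^n:\theta s\in\mathbb Z^n\}.$$
For each $s$, the set $X_s=\{x:s\in\Sigma_x\}$ is closed.

The primitive ideals of $D$ over $x$ are parametrized by the functions
$$\mu:\Sigma_x\to\mathbb T\quad\text{with}\quad\partial\mu=\sigma_x|_{\Sigma_x\times\Sigma_x}.\tag{5.1}$$
Such functions exist, and any two differ by a character. The ideal $P_{x,\mu}$ is obtained by setting $u_s=\mu(s)$ for $s\in\Sigma_x$ in the fibre over $x$. The quotient is simple, and it carries the trace $\tau_{x,\mu}(u_s)=\mu(s)1_{\Sigma_x}(s)$; see [Sl] and [BP].

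Since $u_s$ is central over $X_s$, the Dauns–Hofmann theorem shows that
$$P_{x,\mu}\mapsto\mu(s)\ \text{ is continuous on the part of }\operatorname{Prim}D\text{ over }X_s.\tag{5.2}$$

Now let $\alpha$ be a spectrum fixing action of $G$ on a continuous-trace algebra $A$, and let $q:Z\to\hat A$ be a principal $\widehat G$-bundle. Write $z\sim\chi\cdot z$ if $\chi$ annihilates the symmetry group of the Mackey obstruction at $q(z)$. The question in [EW1, §7] is whether $\operatorname{Prim}(A\rtimes_\alpha G)\cong Z/{\sim}$ over $\hat A$ for some $Z$.

**Theorem 5.1.** *(a) If $n\le3$, then for every spectrum fixing action of $\mathbb Z^n$ on a continuous-trace algebra $A$ there is a principal bundle $Z$ with $\operatorname{Prim}(A\rtimes_\alpha\mathbb Z^n)\cong Z/{\sim}$ as $\mathbb T^n$-spaces over $\hat A$.*

*(b) If $n\ge4$, then $\operatorname{Prim}D\to X$ has no continuous section over any nonempty open set. Consequently there is a spectrum fixing action of $\mathbb Z^n$ on $C(X,\mathcal K)$ for which no such $Z$ exists, even locally.*

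### 5.1. Rank at most three

The following lemma is a variant of [BP, Theorem 2.3].

**Lemma 5.2.** *Suppose that solutions $\mu_x$ of (5.1) can be chosen so that $x\mapsto\mu_x(s)$ is continuous on $X_s$ for every $s$. Then $\Psi(x,\chi)=P_{x,\chi\mu_x}$ is a continuous open equivariant surjection $X\times\widehat G\to\operatorname{Prim}D$.*

*Proof.* Only continuity and openness need proof. If $x_i\to x$, we may pass to a subsequence for which $1_{\Sigma_{x_i}}\to1_\Sigma$ pointwise. Here $\Sigma$ is a subgroup of $\Sigma_x$.

Suppose also that $\chi_i\to\chi$. Evaluation on the elements $gu_s$, for $g\in C(X)$, shows that
$$\tau_{x_i,\chi_i\mu_{x_i}}\to\int_{\Sigma^\perp}\tau_{x,\eta\chi\mu_x}\,d\eta .$$
The integrand is weak$^*$ continuous in $\eta$. So an ideal contained in all the $\Psi(x_i,\chi_i)$ is killed by $\tau_{x,\chi\mu_x}$, and hence lies in $\Psi(x,\chi)$. This proves continuity.

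Now suppose that $\Psi(x_i,\chi_i)\to\Psi(x,\chi)$. Then $x_i\to x$, and we may assume that $\Sigma$ is as above and that $\chi_i\to\chi'$. By (5.2), $\chi\bar\chi'\in\Sigma^\perp$. The Haar measures of $\Sigma_{x_i}^\perp$ converge weakly to that of $\Sigma^\perp$, because their Fourier transforms converge. So there are $\eta_i\in\Sigma_{x_i}^\perp$ with $\eta_i\to\chi\bar\chi'$. The points $(x_i,\eta_i\chi_i)$ lift the given sequence and converge to $(x,\chi)$. This proves openness. ∎

*Proof of Theorem 5.1(a).* The cases $n=1$ and $n=2$ are in [PhR2] and [EW1, Theorem 7.4]. Let $n=3$.

If $s=rp$ with $p$ primitive and $r\ge1$, then $X_s$ is a union of $r^2$ cosets of the circle $X_p$. Enumerate all circles arising in this way as $J_1,J_2,\dots$. Two distinct circles meet in a finite set. The group $\{s:J_j\subseteq X_s\}$ is infinite cyclic, and we let $s_j$ be a generator.

Let $F_j$ be the finite set of points lying on at least two of $J_1,\dots,J_j$. We construct, inductively, continuous maps $g_j:J_j\to\mathbb T$ and solutions $\mu_x$ of (5.1) for $x\in F_j$, such that
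$$\mu_x(s_i)=g_i(x)\qquad(i\le j,\ x\in F_j\cap J_i).$$
A point $x\in F_j\setminus F_{j-1}$ lies on exactly one earlier circle $J_i$. As $s_i$ has infinite order, we can choose $\mu_x$ with $\mu_x(s_i)=g_i(x)$. We then choose $g_j$ to take the values $\mu_x(s_j)$ on the finite set $F_j\cap J_j$.

A point lying in no $F_j$ is on at most one circle, and we choose $\mu_x$ there in the same way. Now $x\mapsto\mu_x(s_j)$ is continuous on each $J_j$. By (5.1), the same holds for the multiples of $s_j$. So Lemma 5.2 applies, and $\operatorname{Prim}D\cong(X\times\widehat G)/{\sim}$.

The quotient map is open, so this description is preserved by pull-backs. A class and its inverse have the same symmetry group. Therefore (1.1) gives, as in the proof of [EW1, Theorem 7.4],
$$\operatorname{Prim}(A\rtimes_\alpha G)\cong Z*f^*\operatorname{Prim}D\cong Z*\bigl((\hat A\times\widehat G)/{\sim}\bigr)\cong Z/{\sim}.\qquad∎$$

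### 5.2. Rank at least four

Let $\Lambda=\mathbb Z^6$ have basis $e_1,e_2,e_3,f_1,f_2,f_3$ and quadratic form
$$Q\Bigl(\sum a_ie_i+b_if_i\Bigr)=\sum a_ib_i .$$
Put $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$. A vector or subgroup is *null* if $Q$ vanishes on it.

The next lemma is built on an integral version of the Mermin–Peres square [Me], whose cohomological interpretation is given in [ORBR]. The additional step is to deform the square into its transpose.

**Lemma 5.3.** *There is a finite family $\mathcal L$ of null subgroups of $\Lambda$ with the following property. Let $\beta$ be an integral bilinear form on $\Lambda$ such that*
$$\beta(v,w)+\beta(w,v)\equiv\langle v,w\rangle\pmod2 .$$
*Then no function $c:\bigcup_{L\in\mathcal L}L\times L\to\mathbb Z$ is both congruent to $\beta$ modulo $2$ and a symmetric $2$-cocycle on each $L\in\mathcal L$.*

*Proof.* We let $\mathcal L$ consist of the null subgroups generated by the finitely many pairs and triples used below. Suppose that $c$ exists.

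Put $a=e_1$ and $d=-f_1$, and let $\Lambda'$ be spanned by $e_2,f_2,e_3,f_3$. For null vectors $x,y\in\Lambda'$ with $\langle x,y\rangle=1$, the rows of
$$\begin{pmatrix}a&x\\ y&d\end{pmatrix}$$
generate null subgroups, and so does the pair of row sums. The same is true of the columns. Define
$$R(x,y)=c(a,x)+c(y,d)+c(a+x,y+d),\qquad M(x,y)=R(x,y)-R(y,x).$$
Then $M(y,x)=-M(x,y)$. Expanding by bilinearity gives
$$M(x,y)\equiv\beta(x,y)-\beta(y,x)\equiv1\pmod2.\tag{5.3}$$

Let $z\in\Lambda'$ be null and orthogonal to $x$ and $y$, and put $t=a+x+y+d$. The cocycle identities for the triples $(z,x,a)$ and $(z,x+a,y+d)$ are
$$c(z,x)+c(z+x,a)=c(x,a)+c(z,x+a),$$
$$c(z,x+a)+c(z+x+a,y+d)=c(x+a,y+d)+c(z,t).$$
Adding them and using symmetry, we get
$$R(x+z,y)=R(x,y)+c(z,t)-c(z,x).$$
Interchanging $a$ and $d$ gives
$$R(y,x+z)=R(y,x)+c(z,t)-c(z,x).$$
Hence $M(x+z,y)=M(x,y)$. By antisymmetry, $M(x,y+z)=M(x,y)$ as well.

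Apply these moves with $z=e_3$, then $z=f_3-f_2$, and then $z=-e_2$:
$$M(e_2,f_2)=M(e_2+e_3,f_2)=M(e_2+e_3,f_3)=M(e_3,f_3).$$
The same moves with $e_2$ and $f_2$ interchanged give $M(f_2,e_2)=M(e_3,f_3)$. Therefore
$$M(e_2,f_2)=M(f_2,e_2)=-M(e_2,f_2).$$
So $M(e_2,f_2)=0$, contradicting (5.3). ∎

**Lemma 5.4.** *There are homomorphisms $S_0,T_0:\Lambda\to\mathbb Z^4$ such that $S_0v\cdot T_0v=Q(v)$ for all $v$, and $S_0$ is injective on each $L\in\mathcal L$.*

*Proof.* We work over $\mathbb Q$. The vectors $e_1+te_2+tf_2-t^2f_1$ are null and pairwise non-orthogonal. So finitely many null subspaces cannot contain all the null vectors of a space that contains two orthogonal hyperbolic planes.

Choose a null vector $n_1$ outside every $\mathbb QL$. The space $n_1^\perp/\mathbb Qn_1$ is a sum of two hyperbolic planes. Choose a null vector $n_2\in n_1^\perp$ whose class lies outside the image of every $\mathbb QL\cap n_1^\perp$. Then $N=\mathbb Qn_1+\mathbb Qn_2$ is a null plane that meets each $\mathbb QL$ trivially.

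The subgroup $N\cap\Lambda$ is a direct summand. So there are integral coordinates $s_1,\dots,s_4,y_1,y_2$ on $\Lambda$ in which $N$ is given by $s_1=\dots=s_4=0$. Since $Q$ vanishes on $N$, each of its monomials contains some $s_i$. Thus $Q=\sum s_it_i$ for integral linear forms $t_i$. Take $S_0=(s_i)$ and $T_0=(t_i)$. ∎

*Proof of Theorem 5.1(b).* Suppose that $x\mapsto P_{x,\mu_x}$ is a continuous section over a nonempty open set. Choose an open convex set $\Omega$ of real skew matrices that maps into it. For $\theta\in\Omega$ with image $x$, and $s\in\Sigma_x$, put
$$\nu_\theta(s)=\exp\Bigl(\pi i\sum_{i<j}\theta_{ij}s_is_j\Bigr)\mu_x(s).$$
By (5.2), $\nu_\theta(s)$ is continuous in $\theta$ wherever it is defined. By (5.1),
$$\nu_\theta(s)\nu_\theta(t)=e^{\pi i\,s\cdot\theta t}\,\nu_\theta(s+t).\tag{5.4}$$

Regard the maps $S_0,T_0$ of Lemma 5.4 as taking values in $\mathbb Z^n$. For $L\in\mathcal L$, the rule $S_0v\mapsto T_0v$ defines a linear map $\ell$ on the real span of $S_0L$, and $\ell(s)\cdot s=0$ there. So $\ell$ extends to a skew matrix $\eta_L$.

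Choose a rational $\theta_0\in\Omega$ whose entries have odd denominators. Choose an odd integer $r$ such that $r\theta_0$ is integral and
$$\theta_L:=\theta_0+\eta_L/r\in\Omega\qquad\text{for all }L\in\mathcal L.$$
Define homomorphisms $S,T:\Lambda\to\mathbb Z^n$ and a bilinear form $\beta$ by
$$S=rS_0,\qquad T=r\theta_0S_0+T_0,\qquad\beta(v,w)=Sv\cdot Tw .$$
As $\theta_0$ is skew, $\beta(v,w)+\beta(w,v)=r\langle v,w\rangle$. So $\beta$ satisfies the hypothesis of Lemma 5.3.

For $v\in\bigcup_{L\in\mathcal L}L$, the set
$$\Omega_v=\{\theta\in\Omega:\theta Sv=Tv\}$$
is convex, and it contains $\theta_L$ whenever $v\in L$. Hence there is a continuous function $\phi_v:\Omega_v\to\mathbb R$ with $\nu_\theta(Sv)=e^{\pi i\phi_v(\theta)}$.

If $v,w\in L$, then $\Omega_v\cap\Omega_w$ is a nonempty convex subset of $\Omega_{v+w}$. On it, (5.4) shows that
$$c(v,w):=\phi_v+\phi_w-\phi_{v+w}\in\beta(v,w)+2\mathbb Z .$$
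By connectedness, $c(v,w)$ is a constant integer. Evaluating at $\theta_L$ shows that $c$ is a symmetric cocycle on each $L$. This contradicts Lemma 5.3, so there is no section.

Finally, by [EW1, Corollary 4.9 and Remark 4.10], there is a spectrum fixing action with $C(X,\mathcal K)\rtimes_\alpha\mathbb Z^n\cong D\otimes\mathcal K$ over $X$. Every space $Z/{\sim}$ has continuous local sections, because $Z$ does. So the primitive ideal space of this crossed product is not of that form over any nonempty open set. ∎

Theorem 4.3 needs no hypothesis on $G$, but we have not determined exactly when its parameter group can be chosen locally compact. By (2.2), it is necessary that $H^2(G,\mathbb T)$ be $\sigma$-compact. By Theorems 2.3 and 2.7, this condition is sufficient if $G$ is compactly generated or $H^2(G,\mathbb T)$ is Hausdorff.

**Open Question.** Does $G$ have a splitting group whenever $Z^2(G)$ is the product of $\partial C^1(G)$ and a $\sigma$-compact set?
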